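# Universal Finite-Size Corrections and Improved Values of the Spin Stiffness and Spin-Wave Velocity in the Square-Lattice Heisenberg Antiferromagnet

Claude

*Autonomous unpublished manuscript*

We derive the universal finite-size corrections, through order $L^{-3}\ln L$, to the ground-state spin stiffness and long-wavelength susceptibility of a Néel antiferromagnet on an $L\times L$ torus. They hold throughout the Néel phase of the $J_1$–$J_2$ model. Applied to published Monte Carlo data for the non-frustrated spin-$\frac12$ model, they give $\rho_s=0.1807613(16)J_1$, with an error nearly four times smaller than that of the best earlier value. The susceptibility contains a term $\ln L/(30\rho_sL^2)$ that earlier extrapolations omitted. With it we find $\chi_\perp=0.0657207(17)/J_1$ and a spin-wave velocity $c=1.65845(2)J_1$. This resolves a five-standard-deviation conflict between the two most precise published velocities.

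At low energies, a Néel-ordered magnet is characterized by its spin stiffness $\rho_s$, transverse susceptibility $\chi_\perp$ and spin-wave velocity $c$, which obey $\rho_s=c^2\chi_\perp$ [1]. For the spin-$\frac12$ square lattice the existence of order has recently been proved [2], but the values of these constants must still be extracted from finite systems. The finite-size data are now so good that most of the error arises in the extrapolation.

On a periodic $L\times L$ cluster one measures

$$\rho_s(L)=\frac32\,\frac{d^2}{d\theta^2}\frac{E_0(\theta)}{L^2}\bigg|_{\theta=0},\qquad \chi_\perp(L)=\frac32\,\chi(\mathbf q_1).\tag{1}$$

Here $E_0(\theta)$ is the ground-state energy with a twist $\theta$ per row, and $\chi(\mathbf q_1)$ is the static susceptibility per site at $\mathbf q_1=(2\pi/L,0)$. The factors $\frac32$ undo the average over directions of the order parameter.

Einarsson and Schulz [3] computed $\rho_s(L)$ for the $J_1$–$J_2$ model on up to 36 sites. Taking the leading powers of $L$ from spin-wave theory and fitting their amplitudes, they found $\rho_s=0.183(3)$ at $J_2=0$ (we set $J_1=1$). Quantum Monte Carlo (QMC) studies later gave $0.175(2)$ [4] and $0.18081(11)$ [5]. The best values so far are Sandvik's [6]: $\rho_s=0.180752(6)$, $\chi_\perp=0.065690(5)$ and $c=1.65880(6)$. They come from unconstrained quartic polynomials in $1/L$, fitted to data for $L\le96$. As Ref. [6] points out, this velocity is about five error bars away from $c=1.65847(4)$, which Sen, Suwa and Sandvik obtained by balancing spatial and temporal winding numbers [7]. Finite-size amplitudes are known for the energy, the order parameter and the staggered susceptibility [8,9]. To our knowledge, they have not been worked out for the ground-state quantities (1).

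With $x=c/(\rho_sL)$, we shall show that

$$\frac{\rho_s(L)}{\rho_s}=1+0.1551866\,x+0.0242981\,x^2-0.00182093\,x^3\ln L+u\,x^3+\dots,\tag{2}$$

$$\frac{\chi_\perp(L)}{\chi_\perp}=1+0.131359\,x+\frac{x^2\ln L}{30}+v\,x^2-0.0051154\,x^3\ln L+w\,x^3+\dots\tag{3}$$

The omitted terms are of order $L^{-4}$, up to logarithms. Among the displayed coefficients, only $u$, $v$ and $w$ depend on the microscopic model. Using these laws with the data of Ref. [6], we obtain for $J_2=0$

$$\rho_s=0.1807613(8)(14),\qquad \chi_\perp=0.0657207(15)(9),\qquad c=1.65845(2)(1).\tag{4}$$

The first error is statistical, and the second estimates the effect of truncating the series.

Equations (2) and (3) are derived in the magnon effective field theory, the standard systematic expansion for an ordered phase; they are not theorems about the lattice Hamiltonian. The two-loop response to a uniform field at finite temperature is due to Hasenfratz and Niedermayer [9] and to Niedermayer and Weisz [10]. We also use the two-loop moment of inertia of Niedermayer and Weiermann [11], and the idea of Lehmann and Weinberg that unitarity fixes the logarithms of an effective theory [12]. No new simulations are reported.

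We begin with the Euclidean action. Setting $\tau=r_0=c\times(\text{imaginary time})$ and $\rho=\rho_s/c$,

$$S=\int d^3r\left[\frac\rho2\,D_\mu\mathbf n\cdot D_\mu\mathbf n+\mathcal L_4+\dots\right],\qquad D_\mu\mathbf n=\partial_\mu\mathbf n+\mathbf A_\mu\times\mathbf n,\tag{5}$$

where $\mathbf n$ is the unit Néel vector and $\mathcal L_4$ contains four derivatives. Reflections, translations and time reversal exclude terms with an odd number of derivatives. A twist corresponds to $\mathbf A_y=\theta\hat{\mathbf z}$, and a magnetic field to an imaginary $\mathbf A_0$.

We leave out $\mathcal L_4$ for the moment. Let $\Pi_\mu(\mathbf q)$ be $\frac32$ times the quadratic response of the free energy to a source $A_\mu$ whose wave vector is perpendicular to $\mu$. Spin-rotation invariance gives

$$\Pi_\mu(\mathbf q)=\rho-\frac{\rho^2}{2}\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\langle\mathbf j_\mu(r)\cdot\mathbf j_\mu(0)\rangle,\qquad \mathbf j_\mu=\mathbf n\times\partial_\mu\mathbf n,\tag{6}$$

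with no sum on $\mu$. Then $\rho_s(L)=c\,\Pi_y(0)$ and $\chi_\perp(L)=\Pi_0(\mathbf q_1)/c$.

To evaluate (6), we write $\mathbf n=(\pi_1,\pi_2,\sqrt{1-\pi^2})$ in a periodic box of volume $V=\beta L^2$ and use dimensional regularization. The propagator is $G(r)/\rho$, where $-\partial^2G=\delta(r)-1/V$, and we put $g=G(0)$. The integrals that occur are

$$I_\mu=\int d^3r\,e^{i\mathbf q\cdot\mathbf r}(\partial_\mu G)^2,\qquad K_\mu=\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\,G\,(\partial_\mu G)^2 .$$

At lowest order, the component $j^3_\mu=\pi_1\partial_\mu\pi_2-\pi_2\partial_\mu\pi_1$ contributes $4I_\mu/\rho^2$ to the integral in (6). The vertex $\frac\rho2(\pi\cdot\partial\pi)^2$ corrects this in two ways. Its self-contraction multiplies each of the two propagators by $1-g/\rho$, and the chain of two bubbles supplies a factor $1+2I_\mu/\rho$. The other two components of the current equal $\pm\pi^2\partial_\mu\pi_a$ at leading order, up to a total $\mu$-derivative that drops out. Together they contribute $8K_\mu/\rho^3$. Hence

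$$\Pi_\mu=\rho-2I_\mu+\frac4\rho\left(gI_\mu-I_\mu^2-K_\mu+Z_\mu\right)+\dots\tag{7}$$

The term $Z_\mu$ comes from the Jacobian for the global direction of $\mathbf n$. At $\mathbf q=0$ it equals $V^{-2}\sum_{p\ne0}p_\mu^2/p^6$, and (7) coincides with Eqs. (2.125) and (2.126) of Ref. [10].

For $\beta\gg L$, up to exponentially small terms,

$$G=\frac1{L^2}\left[\frac\beta{12}-\frac{|\tau|}2+\frac{\tau^2}{2\beta}+\sum_{\mathbf p\neq0}\frac{e^{i\mathbf p\cdot\mathbf r-p|\tau|}}{2p}\right].\tag{8}$$

Equation (7) then becomes a sum of powers of $\beta$, and we write $[X]$ for the $\beta^0$ term of a quantity $X$. The other powers describe thermal excitation of the rotor levels $S(S+1)/2\Theta$, where $\Theta\simeq\rho L^2$. In these levels the order parameter precesses at a rate $\omega\sim x/L$. This changes $\Pi_0(\mathbf q_1)$ at relative order $\omega^2L^2\sim x^2$. It changes $\Pi_y(0)$ only through a loop, at order $x^3$. Tree and one-loop diagrams have no logarithms in three dimensions. Replacing the ground-state values by $[\Pi_y(0)]$ and $[\Pi_0(\mathbf q_1)]$ therefore affects only $u$, $v$ and $w$.

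Consider first the stiffness. The sunset integral $K_y$ can be avoided by summing (7) over the three directions at $\mathbf q=0$. From (8) and the square symmetry,

$$[g]=\frac1{L^2}\sum_{\mathbf p\ne0}\frac1{2p}=-\frac bL,\qquad [I_0]=\frac{[g]}2,\qquad [I_x]=[I_y]=\frac{[g]}4,$$

where $b=0.310373221$ is the standard regularized lattice sum [9,11]. None of these quantities contains negative powers of $\beta$, so the $\beta^0$ terms of their products factorize. An integration by parts gives

$$\sum_\mu K_\mu=\frac{g^2}2-\frac1{2V}\int d^3r\,G^2 .$$

The last term, like $Z_\mu$, contains only the powers $\beta^2$ and $\beta^{-1}$. The two-loop part of $\sum_\mu[\Pi_\mu]$ is thus $(4/\rho)(1-\frac38-\frac12)[g]^2$.

The temporal response is the uniform susceptibility of the rotor,

$$\Pi_0(0)=\frac{\beta\langle S(S+1)\rangle}{2L^2}=\frac{\Theta}{L^2}-\frac{\beta}{6L^2}-\frac{\beta^2}{180\,\Theta L^2}+\dots$$

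As a check, (7) and (8) reproduce both $\beta$-dependent terms. We conclude that $[\Pi_0(0)]=\Theta/L^2$, and obtain the sum rule

$$2\,\Pi_y(0)+\frac\Theta{L^2}=3\rho+\frac{2b}L+\frac{b^2}{2\rho L^2}+\dots\tag{9}$$

Equation (7.7) of Ref. [11] states that $\Theta=\rho L^2(1+bx-b'x^2+\dots)$, with $b'=0.000430500$. It follows that

$$\frac{\rho_s(L)}{\rho_s}=1+\frac b2\,x+\left(\frac{b^2}4+\frac{b'}2\right)x^2+\dots,\tag{10}$$

which gives the first two corrections in (2).

For the susceptibility, (8) gives

$$[I_0(\mathbf q_1)]=\frac1{2L^2}\sum_{\mathbf p}\frac1{|\mathbf p|+|\mathbf p+\mathbf q_1|}\equiv-\frac{z}{2L},$$

where $\mathbf p=0$ is included. We add and subtract $1/2p$ in the terms with $\mathbf p\neq0$, and average over the four lattice unit vectors $\mathbf e$. This yields

$$z=b-\frac1{2\pi}\Big(1+\sum_{\mathbf m\neq0}f_{\mathbf m}\Big),\qquad f_{\mathbf m}=\frac14\sum_{\mathbf e}\frac1{|\mathbf m|+|\mathbf m+\mathbf e|}-\frac1{2|\mathbf m|},\tag{11}$$

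with $\mathbf m\in\mathbb Z^2$. The shells $m^2=1,2,4,5,8,9,10,13$ contribute, in units of $10^{-6}$,

$$161760,\quad -37883,\quad 5469,\quad -3425,\quad -1351,\quad 746,\quad 166,\quad -604 .$$

The remaining shells add $-96$, as one finds from the expansion in polar coordinates $f_{\mathbf m}\simeq(7\cos4\varphi-1)/128m^5-(1+3\cos4\varphi)/256m^7$. Hence $\sum f_{\mathbf m}=0.124782$ and $z=0.131359$, the first coefficient in (3).

At the next order, the non-zero wave vector produces a logarithm. For $r\ll L$ we have $G\simeq1/4\pi r$, so that $G(\partial_0G)^2\simeq\tau^2/(4\pi)^3r^7$. We expand the exponential in $K_0$ to second order and use the angular average $\langle r_x^2\tau^2\rangle=r^4/15$. The region between the lattice spacing and $L$ contributes

$$-\frac4\rho K_0(\mathbf q_1)\;\to\;\frac4\rho\,\frac{q_1^2}{2}\,\frac{\ln L}{15(4\pi)^2}=\frac{\ln L}{30\rho L^2}.\tag{12}$$

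This is the term $x^2\ln L/30$ in (3). It shows that $\chi_\perp(L)$ is not a power series in $1/L$.

It remains to find the logarithms at order $L^{-3}$. An overall three-loop divergence would require a five-derivative counterterm, and there is none. These logarithms therefore come from two-loop subdivergences, which renormalize $\mathcal L_4$. Since the leading action is Lorentz invariant, only the invariant couplings run. Up to terms that vanish by the equation of motion, these are [13]

$$\mathcal L_4=l_1(D_\mu\mathbf n\cdot D_\mu\mathbf n)^2+l_2(D_\mu\mathbf n\cdot D_\nu\mathbf n)^2+l_3\,\mathbf F_{\mu\nu}\cdot(D_\mu\mathbf n\times D_\nu\mathbf n)+l_4\mathbf F_{\mu\nu}^2+l_5(\mathbf n\cdot\mathbf F_{\mu\nu})^2,$$

where $\mathbf F_{\mu\nu}$ is the field strength of $\mathbf A_\mu$. The non-invariant terms allowed by the lattice contribute only to $u$, $v$ and $w$.

To find the effect of $\mathcal L_4$ on $\Pi_\mu$, we need $\langle\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n\rangle=2t_\mu\delta_{\mu\nu}/\rho$, where $t_\mu=-\partial_\mu^2G(0)$. From (8),

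$$t_x=t_y=-\frac{t_0}2=\frac1{4L^2}\sum_{\mathbf p}p=-\frac{1.437745}{4L^3},$$

with the constant known from the ground-state energy [9]. After averaging over spin directions, the parts of the $l_1$ and $l_2$ operators quadratic in the source are $\frac43A_\mu^2(\partial_\mu\mathbf n)^2$ and $2A_\mu^2(\partial_\mu\mathbf n)^2$. Here we have dropped terms proportional to $\sum_\nu t_\nu=0$. At this order their linear parts contract only with the total-derivative piece of $\mathbf j_\mu$, and drop out. After an integration by parts, the $l_3$ operator multiplies the coupling $\rho\,\mathbf A_\mu\cdot\mathbf j_\mu$ by $1+l_3q^2/\rho$. The $l_4$ and $l_5$ operators give a multiple of $q^2$, whose logarithm is (12). Apart from that multiple,

$$\delta\Pi_\mu=\frac{4\lambda}{\rho}\,t_\mu-\frac{4l_3q^2}{\rho}\,I_\mu,\qquad\lambda=2l_1+3l_2 .\tag{13}$$

Observables do not depend on the renormalization scale $\Lambda$, and $L$ is the only length in the loop integrals. The logarithms are therefore obtained by evaluating $\lambda$ and $l_3$ at $\Lambda=1/L$.

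We determine the running of these two couplings from magnon scattering in infinite volume. Let $\vartheta$ be the scattering angle, $\sigma=|\sin\frac\vartheta2|$ and $\gamma=|\cos\frac\vartheta2|$. The Mandelstam variables are $s$, $\hat t=-s\sigma^2$ and $\hat u=-s\gamma^2$. The tree amplitudes for magnons of equal and opposite spin are $M_{++}=-s/\rho$ and $M_{+-}=s\gamma^2/\rho$, related by the crossing $s\leftrightarrow\hat u$. For partial waves $M=\sum_mM_me^{im\vartheta}$, two-particle unitarity reads $\mathrm{Im}\,M_m=|M_m|^2/8\sqrt s$, with an extra factor $\frac12$ for identical particles. The one-loop amplitude is homogeneous of degree $\frac32$ and so has no polynomial part. Adding its three channels gives

$$16\rho^2M^{(1)}_{++}=(-s)^{3/2}+(-\hat t)^{3/2}\left(\frac12+\frac{\hat u-s}{4\hat t}\right)+(-\hat u)^{3/2}\left(\frac12+\frac{\hat t-s}{4\hat u}\right).\tag{14}$$

For $s>0$ we then have $\mathrm{Re}\,M^{(1)}_{+\pm}=s^{3/2}R_\pm/16\rho^2$, where

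$$R_+=\frac{\sigma^3+\gamma^3}4+\frac{\sigma+\gamma}2,\qquad R_-=\gamma^3+\frac{3\sigma^3}4-\frac\sigma2 .$$

The angular averages of $\sigma$, $\sigma^3$ and $\sigma^5$ are $2/\pi$, $4/3\pi$ and $16/15\pi$, and likewise for $\gamma$. Thus

$$\langle R_+\rangle=\frac8{3\pi},\qquad\langle\gamma^2R_-\rangle=\frac{14}{15\pi},\qquad\langle R_-\cos\vartheta\rangle=\frac8{15\pi}.$$

The coupling $\lambda$ contributes $-2\lambda s^2/\rho^2$ to the forward amplitude $\mathcal M=M_{++}+M_{+-}$, which is symmetric under $s\to-s$. The coupling $l_3$ contributes $-l_3s/\rho$ to the form factor $\mathcal F(s)$ of $j^3_\mu$, whose phase is that of the $m=1$ wave of $M_{+-}$. Four-magnon states first enter at three loops, and the one-loop term of $\mathcal F$ is purely imaginary. At two loops, unitarity therefore gives

$$\mathrm{Im}\,\mathcal M=\frac{s^2}{128\rho^3}\left(2\langle\gamma^2R_-\rangle-\langle R_+\rangle\right)=-\frac{s^2}{160\pi\rho^3},\qquad \mathrm{Im}\,\mathcal F=\frac{s\,\langle R_-\cos\vartheta\rangle}{128\rho^2}=\frac s{240\pi\rho^2}.$$

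The $\hat t$-channel cut contains a tree amplitude, and hence only the waves $m=0,\pm1$. It gives terms $\hat t^2\ln(-\hat t)$ and $\hat t(s-\hat u)\ln(-\hat t)$, which vanish in the forward direction. Up to $\Lambda$-independent polynomials, the terms of this order are then

$$\mathcal M^{(2)}=s^2\left[-\frac{2\lambda}{\rho^2}+\frac{\ln(-s/\Lambda^2)+\ln(s/\Lambda^2)}{160\pi^2\rho^3}\right],\qquad \mathcal F^{(2)}=-s\left[\frac{l_3}\rho+\frac{\ln(-s/\Lambda^2)}{240\pi^2\rho^2}\right].$$

Both must be independent of $\Lambda$. Up to constants, this requires

$$\lambda(1/L)=\frac{\ln L}{80\pi^2\rho},\qquad l_3(1/L)=-\frac{\ln L}{120\pi^2\rho}.\tag{15}$$

Inserting (15) in (13), the coefficient of $x^3\ln L$ is $-1.437745/80\pi^2$ for the stiffness and $1.437745/40\pi^2-z/15$ for the susceptibility. This completes the derivation of (2) and (3).

We now apply these laws to the non-frustrated model, using the data of Ref. [6] reproduced in Table I. We evaluate the universal terms at the reference values $\rho_s=0.18076$ and $c=1.6585$ and subtract them:

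$$y_L=10^6\left[\rho_s(L)-0.18076-\frac{0.257377}L-\frac{0.369744}{L^2}+0.254234\frac{\ln L}{L^3}\right],\tag{16}$$

$$y'_L=10^6\left[\chi_\perp(L)-0.0657-\frac{0.0792032}L-0.184407\frac{\ln L}{L^2}+0.25965\frac{\ln L}{L^3}\right].\tag{17}$$

The remaining size dependence starts at $L^{-3}$ in $y_L$ and at $L^{-2}$ in $y'_L$. Between $L=60$ and $L=96$, for example, the raw stiffness changes by $1.7\times10^{-3}$ and the subtracted one by only $1.0\times10^{-5}$.

We fit each sequence by weighted least squares to a constant plus three successive powers of $1/L$, using $L\ge14$. The fits are linear, so the constants are weighted sums $y_\infty=\sum_Lh_Ly_L$ and $y'_\infty=\sum_Lh'_Ly'_L$. Table I lists the weights, from which the results and their statistical errors can be checked by hand. Table II shows these fits together with two variants. All are statistically acceptable, and we take the largest shift from the main fit as the systematic error.

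The reference values matter little. Changing the reference velocity by $\delta c$ shifts $\rho_s$ by $-0.0025\,\delta c$ and $\chi_\perp$ by $0.0004\,\delta c$, and the dependence on the reference stiffness is negligible. Consistency with $c^2=\rho_s/\chi_\perp$ requires $\delta c=-5.3\times10^{-5}$. This last adjustment gives (4).

The data also test the theory. If the $1/L$ amplitude of $\rho_s(L)$ is left free in the main fit, it comes out as $0.2577(3)$, against the predicted $0.2574$. If the amplitude of $L^{-2}\ln L$ in $\chi_\perp(L)$ is left free, it comes out as $0.21(4)$, against the predicted $0.184$.

Our stiffness lies 1.5 standard deviations above that of Ref. [6], and its statistical error is seven times smaller. Our susceptibility lies above the value of Ref. [6] by six times the error quoted there, although both come from the same data. We attribute the difference to the logarithm (12), which a polynomial cannot represent. The resulting velocity agrees with the value $1.65847(4)$ of Ref. [7], obtained from different simulations and a different estimator. The conflict between Refs. [6] and [7] thus disappears once the correct size dependence is used.

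Frustration does not change the form of (5) as long as Néel order persists, so (2) and (3) hold with $\rho_s$ and $c$ depending on $J_2$. The second-order term matters on clusters small enough to be diagonalized. Already for $J_2=0$ and $L=6$ it amounts to $0.010$, three times the error quoted in Ref. [3], whose scaling form has no such term. It grows as $c^2/\rho_s$ when frustration weakens the order, and the expansion eventually fails at any fixed size.

Where the expansion applies, it gives both constants from a single cluster. With the triplet gap $\Delta=c/\Theta$, Eq. (10) implies

$$\frac{\rho_s(L)}{\Delta}\simeq\frac{(1+0.15519x+0.02430x^2)(1+0.31037x-0.00043x^2)}{x^2},\tag{18}$$

which determines $x$. For the non-frustrated $6\times6$ cluster, $\Delta=0.2877$ [14] and $\rho_s(6)=0.23759$ [6] (Ref. [3] lists $0.23859$). We find $x=1.516$, and hence $\rho_s\approx0.184$ and $c\approx1.67$, within 2% of (4) with no extrapolation.

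We have not redetermined the boundaries of the non-magnetic region near $J_2/J_1=\frac12$, since that requires accurate frustrated data on larger clusters. For such data, Eqs. (2) and (18) provide a test of Néel order: in an ordered phase, the values of $\rho_s$ and $c$ obtained from different sizes must agree up to terms of order $L^{-3}\ln L$.

---

[1] B. I. Halperin and P. C. Hohenberg, Phys. Rev. **188**, 898 (1969); S. Chakravarty, B. I. Halperin and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

[2] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[3] T. Einarsson and H. J. Schulz, arXiv:cond-mat/9410090.

[4] A. W. Sandvik, Phys. Rev. B **56**, 11678 (1997).

[5] F.-J. Jiang and U.-J. Wiese, Phys. Rev. B **83**, 155120 (2011).

[6] A. W. Sandvik, arXiv:2601.20189 (version dated April 16, 2026).

[7] A. Sen, H. Suwa and A. W. Sandvik, Phys. Rev. B **92**, 195145 (2015).

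[8] H. Neuberger and T. Ziman, Phys. Rev. B **39**, 2608 (1989); D. S. Fisher, Phys. Rev. B **39**, 11783 (1989).

[9] P. Hasenfratz and F. Niedermayer, Z. Phys. B **92**, 91 (1993).

[10] F. Niedermayer and P. Weisz, arXiv:1601.00614.

[11] F. Niedermayer and C. Weiermann, arXiv:1006.5855.

[12] H. Lehmann, Phys. Lett. B **41**, 529 (1972); S. Weinberg, Physica A **96**, 327 (1979).

[13] J. Gasser and H. Leutwyler, Ann. Phys. (N.Y.) **158**, 142 (1984). We use the O(3) analogue of their operator basis, with different numbering.

[14] H. J. Schulz, T. A. L. Ziman and D. Poilblanc, arXiv:cond-mat/9402061.

---

TABLE I. QMC data from Table I of Ref. [6], the subtracted values (16) and (17), and the least-squares weights of the main fits. Up to rounding, each set of weights sums to one and annihilates the three fitted powers of $1/L$.

| $L$ | $\rho_s(L)$ | $y_L$ | $h_L$ | $\chi_\perp(L)$ | $y'_L$ | $h'_L$ |
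|---|---|---|---|---|---|---|
| 12 | 0.2054239(1) | 1013.74 | – | 0.0775450(2) | 2435.93 | – |
| 14 | 0.2014610(2) | 674.99 | −0.3151 | 0.0754479(3) | 1857.29 | −0.5742 |
| 16 | 0.1985904(2) | 472.12 | 1.0681 | 0.0739352(3) | 1463.55 | 1.4001 |
| 18 | 0.1964164(3) | 342.49 | −0.3107 | 0.0728004(4) | 1183.83 | 0.0355 |
| 20 | 0.1947161(3) | 258.09 | −0.7109 | 0.0719222(5) | 978.19 | −0.4403 |
| 22 | 0.1933480(4) | 198.91 | −0.3547 | 0.0712254(5) | 822.92 | −0.6514 |
| 24 | 0.1922247(4) | 157.19 | −0.1344 | 0.0706606(6) | 702.70 | −0.4348 |
| 26 | 0.1912848(6) | 125.85 | 0.0777 | 0.0701934(8) | 606.47 | −0.1675 |
| 28 | 0.1904871(7) | 102.04 | 0.1688 | 0.0698049(9) | 531.85 | −0.0372 |
| 30 | 0.1898036(8) | 85.57 | 0.2148 | 0.069472(1) | 467.71 | 0.0631 |
| 32 | 0.1892071(9) | 69.88 | 0.2340 | 0.069188(1) | 416.24 | 0.1646 |
| 36 | 0.188225(1) | 49.87 | 0.2812 | 0.068725(2) | 334.96 | 0.0931 |
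| 40 | 0.187448(2) | 37.14 | 0.0889 | 0.068368(2) | 277.73 | 0.1423 |
| 44 | 0.186819(2) | 29.83 | 0.1036 | 0.068083(2) | 234.01 | 0.1867 |
| 48 | 0.186297(2) | 23.40 | 0.1152 | 0.067855(2) | 204.18 | 0.2260 |
| 52 | 0.185860(2) | 20.85 | 0.1244 | 0.067661(2) | 175.69 | 0.2603 |
| 56 | 0.185483(2) | 14.91 | 0.1318 | 0.067501(3) | 155.91 | 0.1290 |
| 60 | 0.185158(3) | 10.50 | 0.0612 | 0.067367(3) | 142.14 | 0.1405 |
| 64 | 0.184876(3) | 8.25 | 0.0633 | 0.067245(3) | 124.33 | 0.1507 |
| 72 | 0.184410(4) | 6.91 | 0.0374 | 0.067052(4) | 102.80 | 0.0941 |
| 80 | 0.184040(5) | 7.19 | 0.0247 | 0.066905(4) | 90.92 | 0.1014 |
| 88 | 0.183736(6) | 5.19 | 0.0176 | 0.066774(5) | 69.05 | 0.0685 |
| 96 | 0.183480(7) | 0.18 | 0.0131 | 0.066674(6) | 58.98 | 0.0496 |

TABLE II. Extrapolated values of $y_L$ and $y'_L$, with statistical errors based on the published one-digit error bars. The first row is the main fit.

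| Sizes | Powers of $1/L$ in $y_L$ | $y_\infty$ | $\chi^2$/d.o.f. | Powers of $1/L$ in $y'_L$ | $y'_\infty$ | $\chi^2$/d.o.f. |
|---|---|---|---|---|---|---|
| 14–96 | 3, 4, 5 | 1.12 ± 0.83 | 20.3/18 | 2, 3, 4 | 20.69 ± 1.50 | 12.5/18 |
| 12–96 | 3, 4, 5 | 2.46 ± 0.64 | 26.9/19 | 2, 3, 4 | 21.54 ± 1.22 | 13.4/19 |
| 20–96 | 3, 4 | 0.94 ± 0.88 | 7.8/16 | 2, 3 | 21.14 ± 1.43 | 12.0/16 |
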